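\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, left=2.5cm, right=2.5cm, top=2cm, bottom=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Insulated Conductivity Problem with the $p$-Laplacian]{On the Optimal Blow-up Rate for the Insulated Conductivity Problem with the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal blow-up rate of the electric field between two nearly touching insulators in a three-dimensional medium governed by the $p$-Laplace equation. If the insulators are at distance $\eps$ and the gap between them is umbilical, as it is for two balls, then for every $p>1$ the gradient is at most of order $(\eps+|x'|^2)^{-1/(p+\sqrt p)}$, and this bound is attained. To our knowledge the rate was known only for $p=2$. The main step is a maximum principle, independent of the $C^0$ norm of the solution, for an auxiliary function of the gradient that is constant on a family of homogeneous solutions of a reduced planar equation. A reflection argument and an iteration over scales transfer it to the gap without loss in the exponent. In every dimension $n\ge3$ we also find the exact rate for two balls in a transverse uniform field.
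\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the concentration of the electric field between two insulators embedded in a material with a power-law current. Write $x=(x',x_n)\in\R^{n-1}\times\R$ with $n\ge3$. In the gap between the insulators the potential solves
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\dv(|Du|^{p-2}Du)=0&&\text{in }\Omega_R,\\
&u_\nu=0&&\text{on }\Gamma_R,
\end{aligned}\right.
\end{equation}
where $p>1$, $\eps>0$,
$$
\Omega_R=\Big\{|x'|<R,\ -\frac\eps2+h_2(x')<x_n<\frac\eps2+h_1(x')\Big\},
$$
$\Gamma_R$ is the union of the upper and lower faces, and $\nu$ is the unit normal. No condition is imposed on the lateral boundary $\Sigma_R=\overline{\Omega_R}\cap\{|x'|=R\}$. Solutions are bounded weak solutions.

We assume that $h_1,h_2$ are of class $C^{2,\gamma}$ on $\{|x'|\le\frac12\}$ for some $0<\gamma<1$, and that
\begin{equation}\label{h}
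h_i(0)=0,\qquad Dh_i(0)=0,\qquad D^2(h_1-h_2)(0)=2aI\quad\text{with }a>0.
\end{equation}
The last condition says that the gap is umbilical. It holds for any two balls. Unless stated otherwise, constants depend only on $n,p,a,\gamma$ and the $C^{2,\gamma}$ norms of $h_1,h_2$. They never depend on $\eps$.

The problem is to find the rate at which $|Du|$ can blow up as $\eps\to0$. In the linear case $p=2$ it has a long history. In the plane the rate is $\eps^{-1/2}$; see Ammari--Kang--Lim \cite{AKL}. Bao--Li--Yin \cite{BLY} proved the upper bound $\eps^{-1/2}$ in all dimensions. For two balls in $\R^3$, Yun \cite{Y} found the rate $\eps^{(\sqrt2-2)/2}$ on the shortest segment between them. Li--Yang \cite{LY} showed that the exponent $\frac12$ is never optimal for $n\ge3$, and Weinkove \cite{W} obtained explicit improvements by the maximum principle. Finally, Dong--Li--Yang \cite{DLY1} proved that under \eqref{h} the optimal rate is $\eps^{(\alpha-1)/2}$, where $\alpha>0$ solves $\alpha^2+(n-1)\alpha=n-2$. They treated non-umbilical gaps in \cite{DLY2}. Their proofs rest on eigenfunction expansions and superposition.

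For $p\ne2$, the analogous problem for perfect conductors is well understood; see \cite{GN,CS,DYZ2}. The closest earlier work on insulators is that of Dong--Yang--Zhu \cite{DYZ1}. They showed that in the plane the rate is $\eps^{-1/\max\{2,p-1\}}$, up to an arbitrarily small loss in the exponent when $p>3$. For $n\ge3$ they proved an upper bound $\eps^{-1/2+\beta}$ for some $\beta>0$, with explicit improvements when $n$ is large or $p>n+1$. In the latter case their exponent is any number above $\frac n{2(p-1)}$. As far as we know, the optimal rate has not been determined for any $n\ge3$ and $p\neq2$.

Our first two theorems give the answer in the physical dimension, for all $p$.

\begin{theorem}\label{thm1}
Let $n=3$, $p>1$ and $\alpha=1-\frac2{p+\sqrt p}$. There are $R_0,C>0$ such that, for $R\le R_0$, every solution of \eqref{eq} satisfies
$$
|Du(x)|\le CR^{-\alpha}\,(\eps+|x'|^2)^{-\frac1{p+\sqrt p}}\ \osc_{\Omega_R}u
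$$
at all $x\in\Omega_R$ with $\eps+|x'|^2\le R^2/4$.
\end{theorem}

The estimate is attained pointwise, for every admissible pair of insulators.

\begin{theorem}\label{thm2}
Let $n,p,\alpha$ be as in Theorem \ref{thm1}. There are $R_1,L,c>0$ such that, whenever $4L\sqrt\eps\le R\le R_1$, problem \eqref{eq} has a nonconstant solution with
$$
|Du(x)|\ge cR^{-\alpha}\,(\eps+|x'|^2)^{-\frac1{p+\sqrt p}}\ \osc_{\Omega_R}u
\qquad\text{for }L\sqrt\eps\le|x'|\le R/4 .
$$
\end{theorem}

Thus the optimal rate in $\R^3$ is $\eps^{-1/(p+\sqrt p)}$. For $p=2$ this is the rate of \cite{Y,DLY1}. In contrast with the planar rate, it depends analytically on $p$.

In general dimension the exponent comes from an additive eigenvalue problem. Put $b=n+1-p$ and $\alpha_0=\max\{0,-\frac b{p-1}\}$. By Lemma \ref{Phi} there is exactly one $\alpha=\alpha(n,p)\in(\alpha_0,1)$ for which
\begin{equation}\label{psi}
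\big(1+(p-2)\sin^2\psi\big)\psi'=(p-1)\alpha+b\cos^2\psi-(n-3)\cot\theta\,\sin\psi\cos\psi
\end{equation}
has a solution $\psi(\theta)$, analytic on $[0,\frac\pi2]$, with $\psi(0)=0$ and $\psi(\frac\pi2)=\frac\pi2$. Moreover $\alpha(3,p)=1-\frac2{p+\sqrt p}$.

\begin{theorem}\label{thm3}
Let $n\ge3$, $p>1$ and $\alpha=\alpha(n,p)$, and let $h_1,h_2$ be even in $x_1$. There are $R_0,C>0$ such that, for $R\le R_0$, every solution of \eqref{eq} that is odd in $x_1$ satisfies
$$
|Du(x)|\le CR^{-\alpha}(\eps+|x'|^2)^{\frac{\alpha-1}2}\osc_{\Omega_R}u
$$
at all $x\in\Omega_R$ with $\eps+|x'|^2\le R^2/4$.
\end{theorem}

This leads to the exact rate in the standard configuration.

\begin{theorem}\label{thm4}
Let $n\ge3$, $p>1$ and $\alpha=\alpha(n,p)$. Let $\mathcal D$ be the ball $\{|x|<4\}$ with the two closed unit balls centered at $\pm(1+\frac\eps2)e_n$ removed. Let $u$ be $p$-harmonic in $\mathcal D$, with $u=x_1$ on $\{|x|=4\}$ and $u_\nu=0$ on the two unit spheres. Then, for small $\eps$,
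$$
c\,\eps^{\frac{\alpha-1}2}\le\|Du\|_{L^\infty(\mathcal D)}\le C\eps^{\frac{\alpha-1}2}.
$$
\end{theorem}

Two cases are not settled here. For $n\ge4$ we do not prove the upper bound without the symmetry in Theorem \ref{thm3}. We also do not treat non-umbilical gaps.

Our use of an auxiliary function of the gradient is in the spirit of Gao--Yan--Zhou \cite{GYZ}, who study the $p$-Laplacian with Neumann and capillary conditions on strictly convex domains. They regularize the equation and apply the maximum principle to an auxiliary function of the gradient, which gives a bound independent of the $C^0$ norm. They then identify the limiting profile through an eigenvalue problem, and they reach a Neumann boundary by reflection and an iteration over scales. Convexity gives their boundary term a favorable sign. Between two insulators the boundary curves the other way, and the difficulty is to find an auxiliary function that balances this term exactly. The functions used in \cite{W,DYZ1}, which are built from $|Du|^2$ and a weight, do not give the optimal exponent.

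We find such a function for the reduced equation
\begin{equation}\label{red}
\dv\big(|x'|^2|Dv|^{p-2}Dv\big)=0,\qquad x'\in\R^{n-1},
\end{equation}
whose linear version was used in \cite{DLY1}. Problem \eqref{psi} yields a solution $\Phi$ of \eqref{red} that is homogeneous of degree $\alpha$. For $n=3$ we let $H(x',\xi)$ be the number $\tau$ such that $\xi$ is the gradient at $x'$ of a rotation of $\tau\Phi$. We prove that $H(x',Dv)$ obeys the maximum principle, even across the singular point $x'=0$. This estimate has constant one and does not involve $\sup|v|$. It can therefore be iterated over dyadic scales, and it replaces the superposition available for $p=2$.

Several ingredients are classical. Homogeneous $p$-harmonic functions were constructed by Krol' \cite{K} and Aronsson \cite{A}. Matching a solution to first order with an explicit family, and then studying the critical point of the difference, is a device from surface theory; see Finn--Osserman \cite{FO} and G\'alvez--Mira \cite{GM}. Repeated reflection of a thin gap goes back to \cite{BLY}, and the $L^\infty$ part of Lemma \ref{local} is due to \cite{DYZ1}.

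Section 2 fixes the notions of solution and constructs $\Phi$. Section 3 contains the maximum principles for \eqref{red}. In Section 4 we prove H\"older estimates for $Du$ in the gap and compare $u$ with solutions of \eqref{red}. The upper bounds are proved in Section 5 and the lower bounds in Section 6.

\section{Preliminaries}
\subsection{Notions of solution}
Let $d=n-1$, let $B_r$ be the ball in $\R^d$ centered at $0$, and let $\mathcal A_t=B_{2t}\setminus\overline{B_t}$. We write
$$
A(\xi)=|\xi|^{p-2}\xi,\quad f_1=\tfrac\eps2+h_1,\quad f_2=-\tfrac\eps2+h_2,\quad \delta=f_1-f_2,\quad \rho(x')=(\eps+|x'|^2)^{1/2}.
$$
By \eqref{h}, if $R_0$ is small then on $B_{R_0}$
\begin{equation}\label{delta}
c\rho^2\le\delta\le C\rho^2,\qquad\big|\delta-\eps-a|x'|^2\big|\le C|x'|^{2+\gamma},\qquad|Dh_i|\le C|x'|.
\end{equation}
We always take $R\le R_0$, and we decrease $R_0$ finitely many times.

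A solution of \eqref{eq} is a bounded $u\in W^{1,p}(\Omega_R)$ with $\int A(Du)\cdot D\varphi=0$ for all $\varphi\in W^{1,p}(\Omega_R)$ vanishing on $\Sigma_R$. It minimizes $\int|Du|^p$ for its values on $\Sigma_R$. Testing with truncations gives the comparison principle, and hence
$$
\omega(r):=\osc_{\Omega_r}u=\osc_{\Sigma_r}u\qquad(r<R).
$$

For \eqref{red}, let $\mathcal E(B_r)$ be the space of functions $v$ that lie in $W^{1,p}(B_r\setminus\overline{B_t})$ for every $t\in(0,r)$ and satisfy
$$
J(v):=\int_{B_r}|x'|^2|Dv|^p\,dx'<\infty .
$$
Let $\zeta_t$ be a radial cut-off function with $\zeta_t=0$ on $B_t$, $\zeta_t=1$ outside $B_{2t}$ and $|D\zeta_t|\le2/t$. Put $v^{(t)}=c_t+\zeta_t(v-c_t)$, where $c_t$ is the mean of $v$ over $\mathcal A_t$. Since $d\ge2$, the annulus is connected, and Poincar\'e's inequality gives
\begin{equation}\label{cut}
\int_{B_{2t}}|x'|^2|Dv^{(t)}|^p\le C\int_{\mathcal A_t}|x'|^2|Dv|^p .
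\end{equation}
Thus $v^{(t)}\in W^{1,p}(B_r)$ and $J(v^{(t)}-v)\to0$ as $t\to0$.

A solution of \eqref{red} in $B_r$ is a bounded $v\in\mathcal E(B_r)$ with
$$
\int_{B_r}|x'|^2A(Dv)\cdot D\varphi=0\qquad\text{for all }\varphi\in\mathcal E(B_r)\text{ vanishing on }\partial B_r .
$$
By \eqref{cut} it suffices to use test functions that are constant near $0$. For Lipschitz boundary values, the direct method gives a unique solution, which is the unique minimizer of $J$. The comparison principle again follows by testing with truncations.

\subsection{Interior regularity and critical points}
We use two known results.

\begin{theorem}[\cite{L,M}]\label{reg}
Let $0\le\mu\le1$. On a ball $B$, let $m$ be a positive function and $G$ a positive definite symmetric matrix field, both of class $C^\gamma(\overline B)$. Let $w$ be a bounded weak solution of
$$
\dv\Big(m\,\big(\mu^2+GDw\cdot Dw\big)^{\frac{p-2}2}GDw\Big)=0 .
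$$
Then $\|w\|_{C^{1,\sigma}(\frac12B)}\le C$. Here $\sigma\in(0,\gamma)$ and $C$ depend only on $B$, $p$, $\gamma$, $\sup|w|$, and the lower bounds and $C^\gamma$ norms of $m$ and $G$.
\end{theorem}

For $\mu=0$, homogeneity gives $\|Dw\|_{C^\sigma(\frac12B)}\le C\osc_Bw$, with $\sigma$ and $C$ independent of $w$. If $m$ and $G$ are smooth, Schauder theory shows that $w$ is smooth where $\mu+|Dw|>0$. In particular, solutions of \eqref{red} are locally $C^{1,\sigma}$ away from $0$.

\begin{theorem}[Hartman--Wintner \cite{HW}]\label{HW}
Let $z$ be a smooth solution of a linear elliptic equation $a^{ij}z_{ij}+b^iz_i=0$ with smooth coefficients in a planar domain, and let $Dz(x_0)=0$. Then either $z$ is constant near $x_0$, or $x_0$ is an isolated zero of $Dz$ with negative index.
\end{theorem}

\subsection{Basic calculations}
Let $\theta$ be the angle between $x'$ and $e_1$. The function $\Phi=|x'|^\alpha\phi(\theta)$ solves \eqref{red} away from $0$ if
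\begin{equation}\label{phi}
\big(\sin^{d-2}\theta\;Q^{p-2}\phi'\big)'+\alpha\big((p-1)\alpha+b\big)\sin^{d-2}\theta\;Q^{p-2}\phi=0,
\end{equation}
where $Q=(\alpha^2\phi^2+\phi'^2)^{1/2}$. Suppose that $\psi$ solves \eqref{psi}, and define $Q$ by $Q(0)=1$ and
\begin{equation}\label{Q}
\big(1+(p-2)\sin^2\psi\big)\frac{Q'}Q=\sin\psi\,\Big[\big((p-2)\alpha+b\big)\cos\psi-(d-2)\cot\theta\sin\psi\Big].
\end{equation}
Substituting \eqref{psi} and \eqref{Q}, one finds
\begin{align*}
(Q\cos\psi)'&=-\alpha Q\sin\psi,\\
(Q^{p-1}\sin\psi)'&=Q^{p-1}\Big[\big((p-1)\alpha+b\big)\cos\psi-(d-2)\cot\theta\sin\psi\Big].
\end{align*}
Hence $\phi=\alpha^{-1}Q\cos\psi$ satisfies $\phi'=-Q\sin\psi$ and solves \eqref{phi}.

\begin{lemma}\label{Phi}
The exponent $\alpha=\alpha(n,p)$ of Section 1 exists and is unique. The corresponding function $\Phi$ is odd in $x_1$, is smooth with $D\Phi\neq0$ away from $0$, and solves \eqref{red} in every ball $B_r$. Moreover
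\begin{equation}\label{size}
c\,x_1|x'|^{\alpha-1}\le\Phi(x')\le Cx_1|x'|^{\alpha-1}\qquad\text{for }x_1>0 .
\end{equation}
If $n=3$, then $\alpha=1-\frac2{p+\sqrt p}$. In that case $\psi$ extends to an increasing diffeomorphism of $\R$ with $\psi(\theta+\pi)=\psi(\theta)+\pi$, and $Q$ is $\pi$-periodic.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Equation \eqref{psi} has the form $\theta\psi'=Y(\theta,\psi,\alpha)$, where $Y$ is analytic, $Y(0,0,\alpha)=0$ and $Y_\psi(0,0,\alpha)=2-d\le0$. By the Briot--Bouquet theorem \cite[Section 11.1]{H}, it has exactly one solution that is analytic at $0$ with $\psi(0)=0$, and this solution depends continuously on $\alpha$. It is odd, it extends to $[0,\frac\pi2]$, and
$$
\psi'(0)=\frac{(p-1)\alpha+b}{d-1}.
$$
By comparison, $\psi(\frac\pi2)$ is strictly increasing in $\alpha$.

Let $\alpha=\alpha_0$. If $b\le0$, then $\psi\equiv0$. If $b>0$, the constant $\frac\pi2$ solves \eqref{psi}, so $\psi<\frac\pi2$. Now let $\alpha=1$. Then $\psi'(0)>1$. The function $\theta\mapsto\theta$ is a subsolution, since for it the right-hand side of \eqref{psi} exceeds the left by $2\cos^2\theta$. So $\psi(\frac\pi2)>\frac\pi2$. Hence exactly one $\alpha\in(\alpha_0,1)$ gives $\psi(\frac\pi2)=\frac\pi2$.

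\textbf{Step 2.} For this $\alpha$, the right-hand side of \eqref{psi} is positive at $\psi=0$ and at $\psi=\frac\pi2$. Therefore $0<\psi<\frac\pi2$ on $(0,\frac\pi2)$. Extend by $\psi(\pi-\theta)=\pi-\psi(\theta)$ and $Q(\pi-\theta)=Q(\theta)$, which preserves \eqref{psi} and \eqref{Q}. Then $\phi$ is even about $0$, odd about $\frac\pi2$ and positive on $[0,\frac\pi2)$, with $\phi'(\frac\pi2)<0$. This gives the smoothness of $\Phi$, its oddness and \eqref{size}. Also $|D\Phi|=|x'|^{\alpha-1}Q>0$.

Since $b+p\alpha>0$, the energy $J(\Phi)$ is finite on every ball. The flux of $|x'|^2A(D\Phi)$ through $\partial B_t$ vanishes by oddness. So the weak formulation holds for test functions that are constant near $0$.

\textbf{Step 3.} Let $n=3$, and put $P=(p-1)\alpha+b>0$ and $S=(p-1)\alpha>0$. Then \eqref{psi} is autonomous, with right-hand side $P\cos^2\psi+S\sin^2\psi>0$. This gives the claims on $\psi$ and $Q$. The condition on $\alpha$ becomes
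$$
\frac\pi2=\int_0^{\pi/2}\frac{\cos^2\psi+(p-1)\sin^2\psi}{P\cos^2\psi+S\sin^2\psi}\,d\psi
=\frac\pi2\cdot\frac{P^{-1/2}+(p-1)S^{-1/2}}{P^{1/2}+S^{1/2}} .
$$
For $\alpha=1-\frac2{p+\sqrt p}$ we have $P=1+\frac2{\sqrt p}$ and $S=(\sqrt p-1)^2P$. The last fraction then equals $\frac{\sqrt p+2}{\sqrt p\,P}=1$.
\end{proof}

\section{Maximum principles for the reduced equation}
\subsection{The planar case}
In this subsection $d=2$, and $\theta$ is the polar angle. Let $\Phi_s=|x'|^\alpha\phi(\theta-s)$ be the rotations of $\Phi$. In the polar frame $(e_r,e_\theta)$,
\begin{equation}\label{DPhi}
D\Phi_s=|x'|^{\alpha-1}Q(\theta-s)\big(\cos\psi(\theta-s)\,e_r-\sin\psi(\theta-s)\,e_\theta\big).
\end{equation}
By Lemma \ref{Phi}, the closed curve $Q(\cos\psi,-\sin\psi)$ meets each ray from the origin exactly once, transversally. Let $K$ be the positively $1$-homogeneous function on $\R^2$ that equals $1$ on this curve. Our auxiliary function is
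$$
H(x',\xi)=|x'|^{1-\alpha}K(\xi\cdot e_r,\xi\cdot e_\theta),\qquad x'\ne0 .
$$
It has the following properties.
\begin{enumerate}
\item[(H1)] $H(x',\xi)\ge c|x'|^{1-\alpha}|\xi|$, and $H(x',\cdot)$ is Lipschitz with constant $C|x'|^{1-\alpha}$.
\item[(H2)] $H(x',D\Phi_s(x'))=1$ for all $x'\ne0$ and all $s$.
\item[(H3)] If $x'\ne0$ and $\xi\ne0$, then $\xi=H(x',\xi)D\Phi_s(x')$ for some $s$.
\end{enumerate}
By \eqref{DPhi}, the argument of $D\Phi_s$ is $\theta-\psi(\theta-s)$, which is periodic in $\theta$. Hence $D\Phi_s$ has winding number zero on every circle $\partial B_t$.

\begin{lemma}\label{nocrit}
Let $v$ solve \eqref{red} in $B_r$, let $\Psi=\tau\Phi_s$ with $\tau>0$, and put $z=\Psi-v$. Suppose that on some circle $\partial B_t$ with $t<r$, the field $Dz$ does not vanish and has winding number zero. Then $Dz\ne0$ in $B_t\setminus\{0\}$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We regularize. After decreasing $r$, we may assume that $v$ is $C^1$ near $\partial B_r$. For $0<\mu\le1$, let $v_\mu$ and $\Psi_\mu$ minimize
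$$
J_\mu(w)=\int_{B_r}(\mu^2+|x'|^2)(\mu^2+|Dw|^2)^{p/2}\,dx'
$$
with the boundary values of $v$ and $\Psi$ respectively. They are smooth in $B_r$ and bounded uniformly in $\mu$. For every small $l>0$,
$$
J(v_\mu)\le J_\mu(v_\mu)\le J_\mu(v^{(l)})\longrightarrow J(v^{(l)})\qquad\text{as }\mu\to0 .
$$
So $\limsup_{\mu\to0}J(v_\mu)\le J(v)$ by \eqref{cut}. Every weak limit of $v_\mu$ on the annuli $B_r\setminus\overline{B_l}$ is then a minimizer of $J$ with the boundary values of $v$, and thus equals $v$. By Theorem \ref{reg}, $v_\mu\to v$ in $C^1_{\rm loc}(B_r\setminus\{0\})$. In the same way $\Psi_\mu\to\Psi$.

\textbf{Step 2.} Subtracting the two Euler--Lagrange equations shows that $z_\mu=\Psi_\mu-v_\mu$ solves $\dv(a_\mu Dz_\mu)=0$ in all of $B_r$, with a smooth positive definite matrix $a_\mu$. For small $\mu$, the field $Dz_\mu$ does not vanish on $\partial B_t$ and has winding number zero there.

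By Theorem \ref{HW}, the set of points near which $z_\mu$ is constant is open and closed, so it is empty. Hence $Dz_\mu$ has finitely many zeros in $B_t$, each of negative index. Their indices add up to zero, so there are none.

\textbf{Step 3.} At a zero of $Dz$ in $B_r\setminus\{0\}$ we have $Dv=D\Psi\ne0$. Near such a point $v$ is smooth, and $z$ solves a linear equation as in Theorem \ref{HW}. As in Step 2, connectedness of $B_r\setminus\{0\}$ shows that $z$ is not constant on any open set. A zero of $Dz$ in $B_t\setminus\{0\}$ would therefore be isolated and have nonzero index. By the stability of the degree, $Dz_\mu$ would vanish nearby for small $\mu$. This contradicts Step 2.
\end{proof}

We can now prove the central estimate.

\begin{theorem}\label{max}
Let $d=2$, let $v$ solve \eqref{red} in $B_r$, and put $w=H(x',Dv)$. Let $t<r$.
\begin{enumerate}
\item[(i)] We have $w\le\max_{\partial B_t}w$ in $B_t\setminus\{0\}$.
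\item[(ii)] If $Dv$ does not vanish on $\partial B_t$ and has winding number zero there, then also $w\ge\min_{\partial B_t}w$ in $B_t\setminus\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (i) fails. Then $\tau=w(x_0')>\max_{\partial B_t}w$ at some $x_0'\in B_t\setminus\{0\}$. By (H3) there is $\Psi=\tau\Phi_s$ with $D\Psi(x_0')=Dv(x_0')$. For $0\le l\le1$ and $x'\in\partial B_t$, property (H2) gives
$$
H(x',lDv)<\tau=H(x',D\Psi).
$$
So $D\Psi-lDv$ does not vanish on $\partial B_t$. Consequently $D\Psi-Dv$ has the winding number of $D\Psi$, which is zero. Lemma \ref{nocrit} now contradicts $D\Psi(x_0')=Dv(x_0')$.

Suppose that (ii) fails. By continuity there is $x_0'\in B_t\setminus\{0\}$ with $0<\tau=w(x_0')<\min_{\partial B_t}w$. Choose $\Psi$ as before. This time $Dv-lD\Psi$ does not vanish on $\partial B_t$. So $Dv-D\Psi$ has winding number zero, and we reach the same contradiction.
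\end{proof}

\begin{remark}
The role of the dimension is visible at a critical point $x_0'$ of $w$ with $w(x_0')>0$, if the relations $w_i=0$ are used together, in the spirit of \cite{GYZ}. With $\Psi$ as above they read $(D^2v-D^2\Psi)H_\xi=0$. The equation says that $D^2v-D^2\Psi$ has zero trace with respect to a positive definite matrix. For $d=2$ these three conditions force $D^2v=D^2\Psi$ at $x_0'$. For $d\ge3$ they do not.
\end{remark}

\subsection{Odd solutions}
For odd solutions, comparison with $\Phi$ is enough in any dimension.

\begin{lemma}\label{odd}
Let $d\ge2$, and let $v$ be a solution of \eqref{red} in $B_r$ that is odd in $x_1$. If $t<r$ and $m_1\Phi\le v\le m_2\Phi$ on $\partial B_t\cap\{x_1>0\}$, then the same inequalities hold in $B_t\cap\{x_1>0\}$.
\end{lemma}

\begin{proof}
Let $\varphi=(v-m_2\Phi)_+$ in $B_t\cap\{x_1>0\}$ and $\varphi=0$ elsewhere. Both $v$ and $\Phi$ vanish on $\{x_1=0\}$, so $\varphi$ is an admissible test function for $v$ and for $m_2\Phi$. Subtracting the two identities and using the strict monotonicity of $A$ gives $\varphi=0$. The lower bound is proved in the same way.
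\end{proof}

\section{H\"older regularity of $Du$ and reduction of the dimension}
In this section $n\ge3$, and $u$ solves \eqref{eq}. We denote by $\bar u(x')=u(x',f_2(x'))$ its restriction to the lower face.

\subsection{Local H\"older regularity of $Du$}

\begin{lemma}\label{local}
There are $\sigma,C>0$ with the following property. Let $\rho=\rho(x_0')\le R_0$, suppose that $|x_0'|+\rho/4\le R$, and put
$$
M=\rho^{-1}\osc\big\{u(x):x\in\Omega_R,\ |x'-x_0'|<\rho/4\big\}.
$$
Then, for $x,\tilde x\in\overline{\Omega_R}$ with $|x'-x_0'|,|\tilde x'-x_0'|\le\rho/16$,
\begin{gather}
|Du(x)|\le CM,\qquad|Du(x)-Du(\tilde x)|\le CM\Big(\frac{|x-\tilde x|}\rho\Big)^\sigma,\label{hol}\\
|Du(x)-(D\bar u(x'),0)|\le CM\rho^\sigma.\label{vert}
\end{gather}
The bounds \eqref{hol} also hold for $D\bar u$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We flatten both faces, in coordinates that are orthogonal along them. Put $x=(x_0',f_2(x_0'))+\rho y$. For $|y'|<\frac14$ the faces become graphs $y_n=k_i(y')$. With $\ell=k_1-k_2$, the bounds \eqref{delta} give
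$$
\|Dk_i\|_{C^{1,\gamma}}\le C\rho,\qquad c\rho\le\ell\le C\rho .
$$
So the fields $X_i=\ell Dk_i/(1+|Dk_i|^2)$ satisfy $\|X_i\|_{C^{1,\gamma}}\le C\rho^2$. For $z\in B_{1/5}\times[0,\rho]$, put $s=z_n/\rho$ and
$$
y'=z'-s(1-s)^2X_2(z')+s^2(1-s)X_1(z'),\qquad y_n=k_2(y')+s\,\ell(y').
$$
The map $z\mapsto y$ is bounded in $C^{1,\gamma}$ uniformly in $\rho$, and its differential is $\operatorname{diag}(I,\ell/\rho)+O(\rho)$. For fixed $s$, the map $z'\mapsto y'$ is within $C\rho^2$ of the identity in $C^1$. Also, $s$ is determined by $y$. Hence, for small $R_0$, the map is uniformly bi-Lipschitz. Its image lies in $\{|y'|<\frac14\}$, and the image of $B_{1/8}\times[0,\rho]$ contains the part of the closed gap where $|y'|\le\frac1{16}$.

On the faces $s=1$ and $s=0$, with $i=1$ and $i=2$ respectively, we have $y'=z'$ and
$$
\partial_sy=\frac{\ell}{1+|Dk_i|^2}\,(-Dk_i,1).
$$
This vector is normal to the face.

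\textbf{Step 2.} In the variables $z$, the function $u$ solves the equation of Theorem \ref{reg}, with the natural boundary condition on $z_n=0$ and $z_n=\rho$. Here $\mu=0$, $m=|\det D_zy|$ and $G=(D_zy^TD_zy)^{-1}$. By Step 1, the entries $G^{jn}$ with $j<n$ vanish on both faces.

Extend $u$ to $B_{1/5}\times\R$ by repeated even reflection. Extend $m$ and $G$ in the same way, except that the entries $G^{jn}=G^{nj}$ with $j<n$ are reflected oddly. Folding test functions back into the slab shows that the extension is a weak solution. Since the odd entries vanish on the faces, the extended coefficients are bounded in $C^\gamma$ uniformly in $\rho$. Theorem \ref{reg} now gives \eqref{hol}, and evenness gives $u_\nu=0$ pointwise on the faces.

On the lower face, $u_n=Dh_2\cdot D'u=O(\rho M)$ and $D\bar u=D'u+u_nDh_2$. The gap has height at most $C\rho^2$. So \eqref{vert} and the bounds for $D\bar u$ follow from \eqref{hol}.
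\end{proof}

\subsection{Approximation by the reduced equation}
The next estimate has a power rate, which will make the errors summable over scales.

\begin{proposition}\label{approx}
There are $\eta_*,\kappa,C>0$ with the following property. Suppose that $2r\le R$ and $\eta:=r+\sqrt\eps/r\le\eta_*$. Let $v$ solve \eqref{red} in $B_r$ with $v=\bar u$ on $\partial B_r$. Then
$$
|D\bar u-Dv|\le C\eta^\kappa\,\frac{\omega(2r)}r\qquad\text{for }\frac r4\le|x'|\le\frac r2 .
$$
\end{proposition}

\begin{proof}
We may assume that $\omega(2r)=1$. Put $U(y)=\bar u(ry)$ and $V(y)=v(ry)$ for $y\in B_1$. Let $\lambda\in[\eta,\frac1{16}]$ be a number to be chosen later.

\textbf{Step 1.} We derive an equation for $U$. Define
$$
F(y)=\frac{r^{p-1}}{ar^2}\int_{f_2(ry)}^{f_1(ry)}\big(|Du|^{p-2}D'u\big)(ry,x_n)\,dx_n .
$$
Testing \eqref{eq} with functions of $x'$ alone gives $\int_{B_1}F\cdot D\varphi=0$ for all $\varphi\in W_0^{1,p}(B_1)$. For $\lambda\le|y|\le1$, Lemma \ref{local} applies at $ry$ with $M\le1/(r\lambda)$. Thus
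\begin{equation}\label{DU}
|DU|+|rDu|\le\frac C\lambda,\qquad|rDu-(DU,0)|\le\frac{C\eta^\sigma}\lambda .
\end{equation}
By \eqref{delta}, $\delta(ry)/(ar^2)=|y|^2+O(\eta^\gamma)$. The field $A$ is homogeneous and locally H\"older continuous. Hence, with $\kappa_1=\min\{\gamma,\sigma,\sigma(p-1)\}$,
\begin{equation}\label{F}
\big|F-|y|^2A(DU)\big|\le C\eta^{\kappa_1}\lambda^{1-p}\qquad\text{for }\lambda\le|y|\le1 .
\end{equation}

\textbf{Step 2.} We show that there is little energy near the origin. Let $E(t)=\int_{\Omega_t}|Du|^p$. Caccioppoli's inequality gives $E(r)\le Cr^{d+2-p}$.

For $\sqrt\eps\le t\le r/2$, the set $\Omega_{2t}\setminus\overline{\Omega_t}$ satisfies Poincar\'e's inequality with constant $Ct$. To see this, parametrize it by $(y,s)\mapsto(ty,f_2(ty)+s\delta(ty))$ on $\mathcal A_1\times(0,1)$. The derivatives of this map are $O(t)$, and its Jacobian is comparable to $t^{d+2}$.

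Now compare $u$ with $c_t+\zeta_t(x')(u-c_t)$, where $c_t$ is the mean of $u$ over that set. Minimality gives $E(2t)\le C(E(2t)-E(t))$. By iteration, there is $\beta>0$ with
$$
E(t)\le C(t/r)^\beta r^{d+2-p}\qquad\text{for }\sqrt\eps\le t\le r .
$$
The same argument applies to $V$, by \eqref{cut}. Here $J(V)\le J(U^{(1/4)})\le C$, by Lemma \ref{local}. After decreasing $\beta$ and using \eqref{DU}, we obtain
\begin{equation}\label{hole}
\int_{\mathcal A_\lambda}|y|^2\big(|DU|^p+|DV|^p\big)\le C\lambda^\beta+C\eta^{\sigma p}\lambda^{-p}.
\end{equation}

\textbf{Step 3.} The function $\varphi=(U-V)^{(\lambda)}$ lies in $W^{1,p}_0(B_1)$ and is constant on $B_\lambda$. By \eqref{cut} and \eqref{DU}, $J(\varphi)\le C\lambda^{-p}$, so $\int|D\varphi|\le C\lambda^{-3}$. The equations for $F$ and $V$, together with \eqref{F}, give
$$
\int_{B_1}|y|^2\big(A(DU)-A(DV)\big)\cdot D\varphi=\int_{B_1}\big(|y|^2A(DU)-F\big)\cdot D\varphi\le C\eta^{\kappa_1}\lambda^{-p-2}.
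$$
By Young's inequality and \eqref{cut}, the contribution of $\mathcal A_\lambda$ to the left-hand side is bounded in absolute value by a multiple of the integral in \eqref{hole}. Therefore
$$
\int_{B_1\setminus B_{2\lambda}}|y|^2\big(A(DU)-A(DV)\big)\cdot(DU-DV)\le C\lambda^\beta+C\eta^{\kappa_1}\lambda^{-p-2}.
$$
Choose $\lambda=\eta^{\kappa_1/(p+2+\beta)}$, which lies in $[\eta,\frac1{16}]$ if $\eta_*$ is small. Then the right-hand side is at most $C\lambda^\beta$.

On $\{\frac18\le|y|\le\frac34\}$, both $DU$ and $DV$ are bounded in $C^\sigma$, by Lemma \ref{local} and Theorem \ref{reg}. On this annulus the integrand is therefore at least $c|DU-DV|^{\max\{p,2\}}$, and elsewhere it is nonnegative. Interpolating between the resulting integral bound and the $C^\sigma$ bound gives $|DU-DV|\le C\eta^\kappa$ on the annulus, for some $\kappa>0$.
\end{proof}

\section{Upper bounds}
We treat Theorems \ref{thm1} and \ref{thm3} together. For a function $g$ that is $C^1$ near $\partial B_r$, define
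$$
N_r(g)=\max_{\partial B_r}H(x',Dg)\quad\text{in Theorem \ref{thm1}},\qquad
N_r(g)=\sup_{\partial B_r\cap\{x_1>0\}}\frac{|g|}\Phi\quad\text{in Theorem \ref{thm3}}.
$$
In the second case we consider only functions that are odd in $x_1$. Then $\bar u$ is odd, and by uniqueness so is the function $v$ of Proposition \ref{approx}. In both cases,
\begin{align}
&\osc_{\partial B_r}g\le Cr^\alpha N_r(g),\label{N1}\\
&|N_r(g)-N_r(\tilde g)|\le Cr^{1-\alpha}\max_{\partial B_r}|Dg-D\tilde g|,\label{N2}\\
&t\mapsto N_t(v)\ \text{ is nondecreasing if $v$ solves \eqref{red}.}\label{N3}
\end{align}
In the first case these follow from (H1) and Theorem \ref{max}(i). In the second they follow from \eqref{size}, Lemma \ref{odd} and the inequality $|g(x')|\le\frac\pi2|x_1|\max_{\partial B_r}|Dg|$, which holds on $\partial B_r$ for odd $g$.

Fix $L\ge2/\eta_*$ and assume that $R_0\le\eta_*/2$. Put
$$
r_k=2^{-k}R,\qquad\eta_k=r_k+\sqrt\eps/r_k,
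$$
and let $k_*$ be the largest index with $r_{k_*}\ge L\sqrt\eps$. Then $\eta_k\le\eta_*$ for $k\le k_*$, and
\begin{equation}\label{sum}
\sum_{k=0}^{k_*}\eta_k^\kappa\le C(R^\kappa+L^{-\kappa}).
\end{equation}

\begin{proposition}\label{decay}
Under the hypotheses of Theorem \ref{thm1} or Theorem \ref{thm3},
$$
\omega(r)\le C(r/R)^\alpha\omega(R)\qquad\text{for }\sqrt\eps\le r\le R .
$$
\end{proposition}

\begin{proof}
Take $L=2/\eta_*$. If $R<4L\sqrt\eps$, the claim follows from the monotonicity of $\omega$. So we may assume that $k_*\ge2$. Put $W_k=r_k^{-\alpha}\omega(r_k)$ and $N_k=N_{r_k}(\bar u)$.

For $1\le k\le k_*$, Lemma \ref{local} gives $|Du|\le C\omega(r_{k-1})/r_k$ on $\Sigma_{r_k}$. By \eqref{N2} with $\tilde g=0$, it follows that $N_1+N_2\le CW_0$. The height of $\Sigma_{r_k}$ is at most $Cr_k^2$, and $\omega(r_k)=\osc_{\Sigma_{r_k}}u$. So \eqref{N1} gives
\begin{equation}\label{W}
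W_k\le C_1N_k+C_1r_kW_{k-1}\qquad(1\le k\le k_*),
\end{equation}
with a constant $C_1\ge1$.

Next apply Proposition \ref{approx} with $r=r_k$, and call the resulting solution $v_k$. By \eqref{N3}, $N_{r_{k+2}}(v_k)\le N_{r_{k+1}}(v_k)$. Using \eqref{N2} on both spheres, we get
\begin{equation}\label{N}
N_{k+2}\le N_{k+1}+C\eta_k^\kappa W_{k-1}\qquad(1\le k\le k_*).
\end{equation}

Let $T_k=\max\{W_0,N_1,\dots,N_k\}$. If $C_1R_0\le\frac12$, induction in \eqref{W} gives $W_k\le2C_1T_k$ for $k\le k_*$. Then \eqref{N} implies
$$
T_{k+2}\le(1+C\eta_k^\kappa)\,T_{k+1}.
$$
By \eqref{sum}, the product of these factors is bounded. Hence $W_k\le CT_2\le CW_0$ for all $k\le k_*$. Since $\omega$ is monotone and $r_{k_*}<2L\sqrt\eps$, the proposition follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm1} and \ref{thm3}}]
Let $\rho=\rho(x')\le R/2$. By Lemma \ref{local} and Proposition \ref{decay},
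$$
|Du(x)|\le C\rho^{-1}\omega(2\rho)\le CR^{-\alpha}\rho^{\alpha-1}\omega(R).
$$
For $n=3$ we have $\frac{\alpha-1}2=-\frac1{p+\sqrt p}$.
\end{proof}

\section{Lower bounds}
Let $u_R$ be the solution of \eqref{eq} with $u_R=\Phi(x')$ on $\Sigma_R$, and let $\bar u_R$ be its restriction to the lower face. By the comparison principle, $\osc_{\Omega_R}u_R\le CR^\alpha$. We first show that $u_R$ is close to $\Phi$ at the largest scale.

\begin{lemma}\label{start}
As $R+\sqrt\eps/R\to0$, we have $R^{1-\alpha}\max_{\partial B_{R/4}}|D\bar u_R-D\Phi|\to0$.
\end{lemma}

\begin{proof}
On $B_1\times(0,1)$ put $w(y,s)=R^{-\alpha}u_R\big(Ry,f_2(Ry)+s\delta(Ry)\big)$. By \eqref{delta},
$$
|D_yw|\le(1+CR)R^{1-\alpha}|Du_R|,\qquad|\partial_sw|\le CR^{2-\alpha}|Du_R|,
$$
and $\delta(Ry)/(aR^2)$ is at least $(1-CR^\gamma)|y|^2$ and tends uniformly to $|y|^2$.

Compare the energy of $u_R$ with that of $R^\alpha\Phi^{(t)}(x'/R)$, pass to the limit, and then let $t\to0$. This gives
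$$
\limsup\int_{B_1\times(0,1)}|y|^2|D_yw|^p\le\int_{B_1}|y|^2|D\Phi|^p,\qquad\int_{B_1\times(0,1)}|y|^2|\partial_sw|^p\to0 .
$$
So every weak limit of $w$ on the sets $(B_1\setminus\overline{B_t})\times(0,1)$ is independent of $s$, equals $\Phi$ on $\partial B_1$, and has energy at most $J(\Phi)$. By uniqueness of the minimizer, it is $\Phi$. For $\frac18\le|y|\le\frac12$, Lemma \ref{local} bounds $w$ in the Lipschitz norm and $w(\cdot,0)$ in $C^{1,\sigma}$. Hence $w(\cdot,0)\to\Phi$ in $C^1$ on this annulus.
\end{proof}

In both proofs below, Proposition \ref{decay} applies to $u_R$. It gives $\omega(r)\le Cr^\alpha$ for $\sqrt\eps\le r\le R$, with $C$ independent of the number $L$ that we now choose. Assume that $4L\sqrt\eps\le R\le R_1$. For $1\le k\le k_*$, Proposition \ref{approx} provides a solution $v_k$ of \eqref{red} in $B_{r_k}$ with
\begin{equation}\label{err}
|x'|^{1-\alpha}|D\bar u_R-Dv_k|\le C\eta_k^\kappa\qquad\text{for }r_{k+2}\le|x'|\le r_{k+1}.
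\end{equation}
By \eqref{sum}, the sum of these errors is as small as we wish if $R_1$ is small and $L$ is large. The same holds for the error in Lemma \ref{start}, since $R+\sqrt\eps/R\le R_1+1/L$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
By (H1) and \eqref{err}, the function $H(x',\cdot)$ varies by at most $e_k:=C\eta_k^\kappa$ along the segment joining $D\bar u_R(x')$ to $Dv_k(x')$. Choose $R_1$ and $L$ so that $\sum_{k\le k_*}e_k\le\frac18$, and put
$$
m_k=\frac34-2\sum_{1\le j<k}e_j\ge\frac12\qquad(1\le k\le k_*+1).
$$
We claim that on $\partial B_{r_{k+1}}$ the field $D\bar u_R$ has winding number zero and satisfies $H(x',D\bar u_R)\ge m_k$. For $k=1$ this follows from Lemma \ref{start}, (H1) and (H2), after a further adjustment of $R_1$ and $L$.

Suppose that the claim holds for some $k\le k_*$. On $\partial B_{r_{k+1}}$ we have $H\ge m_k-e_k>0$ along the segments joining $D\bar u_R$ to $Dv_k$. So $Dv_k$ has winding number zero there. By Theorem \ref{max}(ii), $H(x',Dv_k)\ge m_k-e_k$ in $B_{r_{k+1}}\setminus\{0\}$. Therefore
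$$
H(x',D\bar u_R)\ge m_k-2e_k=m_{k+1}\qquad\text{for }r_{k+2}\le|x'|\le r_{k+1}.
$$
In particular $D\bar u_R$ does not vanish on this annulus, so its winding number on the inner circle is also zero. This proves the claim for $k+1$.

The annuli cover $\{L\sqrt\eps\le|x'|\le R/4\}$. So $|D\bar u_R|\ge c|x'|^{\alpha-1}$ on this set, by (H1). There, \eqref{vert} and the bound on $\omega$ give
$$
|Du_R-(D\bar u_R,0)|\le CR^\sigma|x'|^{\alpha-1}.
$$
Hence $|Du_R|\ge c|x'|^{\alpha-1}\ge c\rho^{\alpha-1}$ if $R_1$ is small. Since $\osc_{\Omega_R}u_R\le CR^\alpha$, the theorem follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
Here $h_1=-h_2=1-\sqrt{1-|x'|^2}$, so \eqref{h} holds with $a=1$. The solution $u$ is odd in $x_1$ by uniqueness, and $|u|\le4$. Theorem \ref{thm3} gives the upper bound in $\Omega_{R_0/4}$. In the rest of $\mathcal D$ the geometry is uniformly smooth, and $|Du|\le C$ by the interior, Dirichlet and conormal estimates of \cite{L}. We prove the lower bound in three steps.

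\textbf{Step 1.} We claim that $u\ge x_1$ in $\mathcal D\cap\{x_1>0\}$. Let $\varphi=(x_1-u)_+$ on this set and $\varphi=0$ elsewhere. The outer normal $\nu$ of $\mathcal D$ satisfies $\nu_1\le0$ on the parts of the unit spheres where $x_1>0$. Hence
$$
\int_{\mathcal D}\big(A(e_1)-A(Du)\big)\cdot D\varphi=\int_{\partial\mathcal D}\varphi\,\nu_1\le0,
$$
which forces $\varphi=0$.

\textbf{Step 2.} The function $u_R$ is odd in $x_1$. Let $\mu_k$ be the infimum of $\bar u_R/\Phi$ over $\partial B_{r_k}\cap\{x_1>0\}$. As in \eqref{N2}, this quantity changes by at most $Cr_k^{1-\alpha}\max_{\partial B_{r_k}}|Dg|$ when an odd function $g$ is added to $\bar u_R$. So Lemma \ref{start} gives $\mu_2\ge\frac34$, while Lemma \ref{odd} and \eqref{err} give
$$
\mu_{k+2}\ge\mu_{k+1}-C\eta_k^\kappa .
$$
Fix $R$ small and $L$ large, depending only on $n$ and $p$. Then $\mu_{k_*}\ge\frac12$ for all small $\eps$, by \eqref{sum}.

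\textbf{Step 3.} By Step 1 and \eqref{size}, $u\ge c\,\Phi=c\,u_R$ on $\Sigma_R\cap\{x_1>0\}$. Both $u$ and $u_R$ vanish on $\{x_1=0\}$. Testing as in Lemma \ref{odd} shows that $u\ge c\,u_R$ in $\Omega_R\cap\{x_1>0\}$. With $r=r_{k_*}\in[L\sqrt\eps,2L\sqrt\eps)$, Step 2 then gives
$$
\bar u(re_1)-\bar u(0)\ge c\,r^\alpha .
$$
By the mean value theorem, $\|Du\|_{L^\infty(\mathcal D)}\ge c\,r^{\alpha-1}\ge c\,\eps^{(\alpha-1)/2}$.
\end{proof}

\begin{thebibliography}{00}

\bibitem{AKL} H. Ammari, H. Kang and M. Lim, Gradient estimates for solutions to the conductivity problem, Math. Ann. 332 (2005), 277--286.

\bibitem{A} G. Aronsson, Construction of singular solutions to the $p$-harmonic equation and its limit equation for $p=\infty$, Manuscripta Math. 56 (1986), 135--158.

\bibitem{BLY} E. Bao, Y. Y. Li and B. Yin, Gradient estimates for the perfect and insulated conductivity problems with multiple inclusions, Comm. Partial Differential Equations 35 (2010), 1982--2006.

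\bibitem{CS} G. Ciraolo and A. Sciammetta, Stress concentration for closely located inclusions in nonlinear perfect conductivity problems, J. Differential Equations 266 (2019), 6149--6178.

\bibitem{DLY1} H. Dong, Y. Y. Li and Z. Yang, Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two, J. Eur. Math. Soc. 27 (2025).

\bibitem{DLY2} H. Dong, Y. Y. Li and Z. Yang, Gradient estimates for the insulated conductivity problem: the non-umbilical case, J. Math. Pures Appl. 189 (2024).

\bibitem{DYZ1} H. Dong, Z. Yang and H. Zhu, The insulated conductivity problem with $p$-Laplacian, Arch. Ration. Mech. Anal. 247 (2023).

\bibitem{DYZ2} H. Dong, Z. Yang and H. Zhu, Asymptotics of the solution to the perfect conductivity problem with $p$-Laplacian, Math. Ann. 390 (2024).

\bibitem{FO} R. Finn and R. Osserman, On the Gauss curvature of non-parametric minimal surfaces, J. Analyse Math. 12 (1964), 351--364.

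\bibitem{GM} J. A. G\'alvez and P. Mira, Uniqueness of immersed spheres in three-manifolds, J. Differential Geom. 116 (2020), 459--480.

\bibitem{GYZ} Z. Gao, J. Yan and Y. Zhou, On the viscosity solutions of parabolic $p$-Laplacian equations with capillary-type boundary conditions, arXiv:2604.04391.

\bibitem{GN} Y. Gorb and A. Novikov, Blow-up of solutions to a $p$-Laplace equation, Multiscale Model. Simul. 10 (2012), 727--743.

\bibitem{HW} P. Hartman and A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, Amer. J. Math. 75 (1953), 449--476.

\bibitem{H} E. Hille, Ordinary Differential Equations in the Complex Domain, Wiley, New York, 1976.

\bibitem{K} I. N. Krol', The behavior of the solutions of a certain quasilinear equation near zero cusps of the boundary, Trudy Mat. Inst. Steklov. 125 (1973), 140--146.

\bibitem{LY} Y. Y. Li and Z. Yang, Gradient estimates of solutions to the insulated conductivity problem in dimension greater than two, Math. Ann. 385 (2023), 1775--1796.

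\bibitem{L} G. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{M} J. Manfredi, Regularity for minima of functionals with $p$-growth, J. Differential Equations 76 (1988), 203--212.

\bibitem{W} B. Weinkove, The insulated conductivity problem, effective gradient estimates and the maximum principle, Math. Ann. 385 (2023), 1--16.

\bibitem{Y} K. Yun, An optimal estimate for electric fields on the shortest line segment between two spherical insulators in three dimensions, J. Differential Equations 261 (2016), 148--188.

\end{thebibliography}
\end{document}
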